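\documentclass[smallextended]{svjour3}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsfonts}
\smartqed
\spdefaulttheorem{assumption}{Assumption}{\bf}{}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Fluid Limits for Overloaded Bandwidth-Sharing Networks with Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bandwidth-sharing networks describe data transfers that occupy several links at once and divide the link capacities according to a fairness criterion. In overload, unfinished transfers accumulate. For general flow sizes, the rate of accumulation has been established only in networks with a monotone structure, because the fluid model was not known to have a unique solution starting from the empty state.

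We prove this uniqueness for every topology and every weighted $\alpha$-fair policy. We also show that the number of flows on each route, divided by time, converges a.s. to an explicit constant, under stationary ergodic input and with no moment conditions on the flow sizes. For general initial states the uniqueness question has a negative answer: for every $\alpha\neq1$, we construct two fluid model solutions with the same initial state.
\end{abstract}

\section{Introduction}

A file transfer in a data network uses all links of its route simultaneously, and congestion control adjusts its speed to the competition on those links. In the flow-level model of Massouli\'e and Roberts~\cite{MR}, the adjustment is instantaneous: at each moment the speeds maximise a utility function under the capacity constraints. The standard utilities are the weighted $\alpha$-fair ones of Mo and Walrand~\cite{MW}.

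With exponential flow sizes, such a network is stable when the load on each link is below its capacity~\cite{BM}, and its fluid model is finite-dimensional~\cite{KW}. For general sizes, Gromoll and Williams~\cite{GW} introduced a measure-valued fluid model and proved that all fluid limits solve it. Its stability in underload is studied in~\cite{PTFA,FW}. These papers do not decide whether a solution is determined by its initial state. In overload this matters, since the solution that starts from the empty state describes how the network fills up.

As an illustration, take one link of unit capacity and one route, with arrival rate $\lambda$ and generic flow size $B$. This is the processor-sharing queue. If $\lambda\E B>1$, the number of flows grows linearly, and the slope is the positive root of $z=\lambda\E(1-e^{-zB})$; see Jean-Marie and Robert~\cite{JR}. The corresponding fluid limit is obtained in~\cite{PSW}, and several classes sharing one link are treated in~\cite{AJK}.

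The closest results for networks are those of Borst, Egorova and Zwart~\cite{EBZ,BEZ}. They found a linear solution starting from zero and characterised its slope by a strictly concave programme. They proved uniqueness for strictly positive solutions, and for monotone rate-preserving networks such as trees. Most networks are not monotone: extra flows on one route may slow down a second route and thereby speed up a third. For a general topology, uniqueness from the empty state was left open, and so it was not known whether the stochastic network follows the linear solution. Shah and Wischik~\cite{SW} obtained growth rates for overloaded switched networks, whose fluid model is finite-dimensional.

In this paper we settle the problem for all topologies, loads, weights and $\alpha\in(0,\infty)$. The linear solution is the only one that starts from zero (Theorem~\ref{th:unique}). Every other solution has the same asymptotic slope (Theorem~\ref{th:slope}), and so does almost every path of the stochastic network, even if the flow sizes are dependent or have infinite mean (Theorem~\ref{th:main}). We also show that the fluid model of~\cite{GW} does not have unique solutions in general (Theorem~\ref{th:nonunique}). The counterexample covers every $\alpha\neq1$. Uniqueness from an arbitrary non-zero state for $\alpha=1$ is not decided here.

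Our approach comes from the analysis by Frolkova, Foss and Zwart~\cite{FFZ} of an ALOHA-type model with impatience, whose fluid equation is also singular at the origin. Building on~\cite{BEZ}, they express the population as a monotone functional of the past service speeds, lift it away from the singularity by $\varepsilon$, and control the error through a balance equation. Separately, they prove convergence to equilibrium with a Lyapunov function. We join these two arguments. In logarithmic time, an overloaded network turns into one whose flows abandon at unit rate, so uniqueness from zero becomes a question of convergence to equilibrium. The $\varepsilon$-lifting and the monotonicity are then applied to each route alone, and a Lyapunov function takes the place of monotonicity of the network.

Some other ingredients also have precedents. Adding dissipation inequalities for the routes to a monotonicity inequality for the links is the passivity method, used for congestion control in~\cite{WA}. The inequality for a monotone function and a delayed signal in Section~\ref{ssec:route} is of the type due to Zames and Falb~\cite{ZF}, and our treatment of routes that do not grow is related to~\cite{PTFA}. Inputs that oscillate infinitely often near time zero produce non-uniqueness in Skorokhod problems~\cite{Man,BK}, and they suggested our counterexample.

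Sections~\ref{sec:stoch} and~\ref{sec:fluid} introduce the stochastic and the fluid model, and the latter section states the results on fluid model solutions. Section~\ref{sec:main} states the strong law for the stochastic network. The proofs occupy Sections~\ref{sec:proof_unique}, \ref{sec:proof_nonunique} and~\ref{sec:proof_main}. Three auxiliary propositions are proved in the Appendix.

\paragraph{Notation} We write $\mathbb{R}_+=[0,\infty)$, $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$ and $x^+=x\vee0$. For vectors, $\|x\|=\max_i|x_i|$, and inequalities are meant for each coordinate. The indicator is $\I$, and $\langle f,\mu\rangle=\int f\,d\mu$. Finite measures on $\mathbb{R}_+$ carry the weak topology. We put $1/0=\infty$. The letter $c$ stands for a positive constant that may change from line to line.

\section{Stochastic model description}\label{sec:stoch}

\paragraph{The network and the policy} There are $J$ links with capacities $C_j>0$, and $K$ routes, each a non-empty set of links. Let $A$ be the $J\times K$ incidence matrix and $\cC=\{x\in\mathbb{R}_+^K\colon Ax\leq C\}$. Fix $\alpha\in(0,\infty)$ and weights $\kappa_i>0$. Put $U(x)=x^{1-\alpha}/(1-\alpha)$ if $\alpha\neq1$, and $U(x)=\log x$ if $\alpha=1$.

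Given the populations $z\in\mathbb{R}_+^K$, route $i$ receives bandwidth $\Lambda_i(z)$, which its flows share equally. If $z_i=0$, then $\Lambda_i(z)=0$. The other coordinates maximise $\sum_{i\colon z_i>0}\kappa_iz_i^\alpha U(x_i)$ over $x\in\cC$. We have $\Lambda(Rz)=\Lambda(z)$ for $R>0$, and $\Lambda_i$ is positive and continuous at every $z$ with $z_i>0$ (see~\cite[Appendix~A]{KW}).

The \textit{slowdown} of route $i$ is $a_i(z)=z_i/\Lambda_i(z)$ if $z_i>0$, and $a_i(z)=0$ otherwise. Thus each flow on the route is served at speed $1/a_i(z)$. The first-order condition for the maximum reads
\begin{equation}\label{eq:opt}
\sum_{i=1}^K\kappa_i\,a_i(z)^\alpha\bigl(\Lambda_i(z)-x_i\bigr)\geq0,\qquad x\in\cC.
\end{equation}

\begin{proposition}\label{prop:bound}
There is a constant $c_0$ such that $\|a(z)\|\leq c_0\|z\|$ for all $z\in\mathbb{R}_+^K$.
\end{proposition}

\paragraph{Stochastic assumptions} Finitely many flows are present at time $0$, and a flow leaves when the service it has received equals its size. Let $N_i(t,x)<\infty$ be the number of flows of size greater than $x$ that arrive on route $i$ during $(0,t]$. All sizes are positive. Let $\lambda_i\in(0,\infty)$, let $B_i$ be an r.v. with values in $(0,\infty)$, and put $\Fb_i(x)=\Prob\{B_i>x\}$ and $\rho_i=\lambda_i\E B_i\leq\infty$.

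\begin{assumption}\label{ass:input}
For each $i$, a.s. $\sup_{x\geq0}|N_i(t,x)/t-\lambda_i\Fb_i(x)|\to0$ as $t\to\infty$.
\end{assumption}

By the Glivenko--Cantelli argument, this holds for renewal arrivals with i.i.d. sizes, and for any stationary ergodic marked point process of finite positive intensity. The routes need not be independent.

We denote by $Z_i(t)$ the number of flows on route $i$ at time $t$, and by $D_i(t)=\int_0^t\Lambda_i(Z(s))\,ds$ the work done on that route.

\section{Fluid model}\label{sec:fluid}

We use the fluid model of Gromoll and Williams~\cite{GW}. As in that paper, statements about its solutions assume that all $\rho_i$ are finite.

\begin{definition}\label{def:fms}
A \textit{fluid model solution (FMS)} is a continuous path $\zeta(t)$, $t\geq0$, of $K$-tuples of finite measures on $\mathbb{R}_+$ without mass at $0$ that has the following properties. Put $z_i(t)=\langle1,\zeta_i(t)\rangle$ and
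\[
T_i(t)=\int_0^t\bigl(\Lambda_i(z(s))+\rho_i\I\{z_i(s)=0\}\bigr)ds.
\]
Then $Ct-AT(t)$ is non-decreasing and, for each bounded $f$ with a bounded continuous derivative and $f(0)=f'(0)=0$,
\begin{equation}\label{eq:weak}
\langle f,\zeta_i(t)\rangle=\langle f,\zeta_i(0)\rangle+\int_0^t\Bigl(\lambda_i\E f(B_i)-\frac{\langle f',\zeta_i(s)\rangle}{a_i(z(s))}\Bigr)\I\{z_i(s)>0\}\,ds.
\end{equation}
\end{definition}

The measure $\zeta_i(t)$ records the residual sizes on route $i$. For any measurable path $z(\cdot)$ in $\mathbb{R}_+^K$, define the service per flow by
\begin{equation}\label{eq:S}
S_i(s,t)=\int_s^t\frac{du}{a_i(z(u))}\in[0,\infty].
\end{equation}
The following representation is standard (cf.~\cite{GPW,FW}).

\begin{proposition}\label{prop:repr}
If an FMS has $z_i>0$ on $[s,t]$, then, for $x\geq0$,
\[
\zeta_i(t)(x,\infty)=\zeta_i(s)\bigl(x+S_i(s,t),\infty\bigr)+\lambda_i\int_s^t\Fb_i\bigl(x+S_i(u,t)\bigr)du.
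\]
\end{proposition}

\paragraph{Growth rates} For $a\geq0$, put
\[
\ell_i(a)=\lambda_i\int_0^\infty e^{-ax}\,\Fb_i(x)\,dx.
\]
This function decreases strictly from $\rho_i$ to $0$. It is the bandwidth that route $i$ uses when its slowdown at time $t$ equals $at$. The next proposition is a dual form of the characterisation in~\cite{BEZ}, and it allows $\rho_i=\infty$.

\begin{proposition}\label{prop:growth}
There is a unique $a^\ast\in\mathbb{R}_+^K$ such that the vector $\Lambda^\ast$ with coordinates $\Lambda_i^\ast=\ell_i(a_i^\ast)$ belongs to $\cC$ and
\begin{equation}\label{eq:optstar}
\sum_{i=1}^K\kappa_i(a_i^\ast)^\alpha(\Lambda_i^\ast-x_i)\geq0,\qquad x\in\cC.
\end{equation}
\end{proposition}

Put
\[
z_i^\ast=a_i^\ast\Lambda_i^\ast=\lambda_i\E\bigl(1-e^{-a_i^\ast B_i}\bigr).
\]
Inequality~\eqref{eq:optstar} is the first-order condition for the allocation at $z^\ast$, so $a(z^\ast)=a^\ast$. Note that $z^\ast=0$ if and only if $\rho\in\cC$.

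\paragraph{Uniqueness and long-time behaviour} The next two theorems are proved in Section~\ref{sec:proof_unique}.

\begin{theorem}\label{th:unique}
There is exactly one FMS with $\zeta(0)=0$. It is given by
\begin{equation}\label{eq:linear}
\zeta_i(t)(x,\infty)=t\,\lambda_i\E\bigl(1-e^{-a_i^\ast(B_i-x)^+}\bigr),\qquad x\geq0.
\end{equation}
In particular, $z(t)=tz^\ast$.
\end{theorem}

\begin{theorem}\label{th:slope}
Every FMS satisfies $z(t)/t\to z^\ast$ as $t\to\infty$.
\end{theorem}

\paragraph{Non-zero initial states} Theorem~\ref{th:unique} does not extend to states in which some routes are empty and others are not.

\begin{theorem}\label{th:nonunique}
Let $\alpha\neq1$. There is a network with $12$ links, $18$ routes, unit weights and exponential flow sizes that has two FMS's with the same initial state and different populations $z(\cdot)$. The arrival rates can be chosen to give any one of $A\rho<C$, $A\rho=C$ and $A\rho>C$. The initial measures have compact support and no atoms, and for $\alpha>1$ they have bounded densities.
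\end{theorem}

In this example, the occupied routes make the capacity left to the empty ones oscillate near $t=0$. In one solution three links lose capacity in turn, and the backlog created by these losses causes the next loss. In the other solution all links are fully used. The details are in Section~\ref{sec:proof_nonunique}.

\section{Main theorem}\label{sec:main}

We return to the stochastic model, where the loads may be infinite.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass:input}, a.s.
\[
Z(t)/t\to z^\ast\quad\text{as }t\to\infty.
\]
Moreover, a.s. $D_i(t)/t\to\Lambda_i^\ast$ if $z_i^\ast>0$, and $\liminf_{t\to\infty}D_i(t)/t\geq\rho_i$ if $z_i^\ast=0$.
\end{theorem}

\begin{remark}
It follows that the fluid scaled processes $Z(Rt)/R$ converge a.s. to $tz^\ast$ as $R\to\infty$, uniformly on compact sets.
\end{remark}

Theorems~\ref{th:unique}, \ref{th:slope} and~\ref{th:main} all rest on one deterministic statement, Lemma~\ref{lem:key}. It says that a path which starts near zero, and satisfies one-sided versions of the fluid equations up to a small error, is close to the linear solution.

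\section{Proof of Theorems~\ref{th:unique} and~\ref{th:slope}}\label{sec:proof_unique}

Section~\ref{ssec:approx} states two lemmas, and Section~\ref{ssec:deduce} derives the theorems from the first of them. The lemmas are proved in Sections~\ref{ssec:key} and~\ref{ssec:route}. Neither lemma requires finite loads.

\subsection{Approximate solutions}\label{ssec:approx}

\begin{definition}\label{def:delta}
Let $\delta>0$. A \textit{$\delta$-solution} is a pair of functions $z,T\colon[0,2]\to\mathbb{R}_+^K$, with $z$ measurable, $T$ absolutely continuous and $T(0)=0$, such that, for all $i$ and $0\leq s\leq t\leq2$,
\begin{itemize}
\item[(a)] almost everywhere, $T'\in\cC$, and $T_i'=\Lambda_i(z)$ whenever $z_i>0$;
\item[(b)] $z_i(0)\leq\delta$ and $z_i(t)\leq z_i(s)+\lambda_i(t-s)+\delta$;
\item[(c)] $z_i(t)\leq\lambda_i\int_0^t\Fb_i(S_i(u,t))\,du+\delta$;
\item[(d)] $T_i(t)\geq\lambda_i\int_0^t\E\bigl(B_i\wedge S_i(u,t)\wedge\delta^{-1}\bigr)du-\delta$.
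\end{itemize}
\end{definition}

\begin{lemma}\label{lem:key}
Along any sequence of $\delta$-solutions with $\delta\to0$, we have $z(1)\to z^\ast$ and $\liminf T_i(1)\geq\Lambda_i^\ast$. If $z_i^\ast>0$, then $T_i(1)\to\Lambda_i^\ast$.
\end{lemma}

The second lemma concerns a single route, whose index we omit. Fix $M>a^\ast$, and let $b\colon\mathbb{R}\to(0,M]$ be measurable with $\inf b>0$. Define
\begin{equation}\label{eq:aux}
\widehat S(\sigma,\tau)=\int_\sigma^\tau\frac{du}{b(u)},\qquad
y(\tau)=\lambda\int_{-\infty}^\tau e^{\sigma-\tau}\,\Fb\bigl(\widehat S(\sigma,\tau)\bigr)d\sigma,\qquad
\widehat\Lambda=\frac yb.
\end{equation}
These are the service per flow, the population and the bandwidth of an auxiliary route that has slowdown $b$ and whose flows abandon at unit rate.

We call $\omega\colon\mathbb{R}_+\to\mathbb{R}_+$ a \textit{gauge} if it is non-decreasing and positive on $(0,\infty)$.

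\begin{lemma}\label{lem:route}
There are a constant $c_1$ and a gauge $\omega$ such that, for every $b$ as above, some locally absolutely continuous $L\colon\mathbb{R}\to[0,c_1]$ satisfies
\begin{equation}\label{eq:dissipation}
\bigl(b^\alpha-(a^\ast)^\alpha\bigr)\bigl(\widehat\Lambda-\Lambda^\ast\bigr)+L'\leq-\omega\bigl(L+|b-a^\ast|\bigr)\quad\text{a.e.}
\end{equation}
\end{lemma}

It is essential that $c_1$ and $\omega$ do not depend on $\inf b$.

\subsection{Derivation of the theorems}\label{ssec:deduce}

Let $\zeta$ be an FMS. For $s\leq t$ and $x\geq0$,
\begin{equation}\label{eq:tailbound}
\zeta_i(t)(x,\infty)\leq z_i(s)+\lambda_i\int_s^t\Fb_i\bigl(x+S_i(u,t)\bigr)du.
\end{equation}
This is trivial if $z_i(t)=0$ or $s=t$. Otherwise let $s_0$ be the last zero of $z_i$ in $[s,t]$, or $s_0=s$ if there is none. Apply Proposition~\ref{prop:repr} on $[s',t]$, let $s'\downarrow s_0$, and use $z_i(s_0)\leq z_i(s)$.

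Fix $m>0$. Apply~\eqref{eq:weak} to test functions that increase to $f_m(x)=x\wedge m$ and have derivatives in $[0,1]$. Since $\lambda_i\E f_m(B_i)\leq\rho_i$, we get
\[
\langle f_m,\zeta_i(t)\rangle\geq\lambda_it\,\E f_m(B_i)-T_i(t).
\]
On the other hand, integration of~\eqref{eq:tailbound} with $s=0$ over $x\in[0,m]$ gives
\[
\langle f_m,\zeta_i(t)\rangle\leq mz_i(0)+\lambda_i\int_0^t\E\bigl(B_i-S_i(u,t)\bigr)^+du.
\]
Therefore
\begin{equation}\label{eq:workbound}
T_i(t)\geq\lambda_i\int_0^t\E\bigl(B_i\wedge S_i(u,t)\bigr)du-\lambda_it\,\E(B_i-m)^+-mz_i(0).
\end{equation}
Property~(a) is part of Definition~\ref{def:fms}. By~\eqref{eq:tailbound} with $x=0$ and~\eqref{eq:workbound} with $m$ large, for each $\delta>0$, every FMS with small enough $\|z(0)\|$ yields a $\delta$-solution.

For each $R>0$, the path $\zeta(Rt)/R$ is again an FMS. Its initial populations tend to $0$ as $R\to\infty$, so Lemma~\ref{lem:key} gives $z(R)/R\to z^\ast$. This is Theorem~\ref{th:slope}.

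If $\zeta(0)=0$, the scaled path with a fixed $R$ yields a $\delta$-solution for every $\delta$. Hence $z(R)=Rz^\ast$ for all $R$. For $a_i^\ast>0$, it follows that $S_i(u,t)=\log(t/u)/a_i^\ast$, and Proposition~\ref{prop:repr} with $s\downarrow0$ gives~\eqref{eq:linear}. For $a_i^\ast=0$, both sides of~\eqref{eq:linear} vanish.

Conversely, the path~\eqref{eq:linear} has $T'=\Lambda^\ast\in\cC$. For $a_i^\ast>0$ and a test function $f$ extended by zero to negative arguments,
\[
\langle f,\zeta_i(t)\rangle=\lambda_i\int_0^t\E f\bigl(B_i-\log(t/u)/a_i^\ast\bigr)du,
\]
and differentiation in $t$ gives~\eqref{eq:weak}. This proves Theorem~\ref{th:unique}. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{ssec:key}

All limits are taken as $\delta\to0$. Put
\[
\varepsilon=1/\log(1/\delta),\qquad\tau_0=\tfrac12\log\delta,\qquad\tau_1=\log2.
\]
The terms $o(1)$ below are uniform in $\tau\in[\tau_0,\tau_1]$.

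\paragraph{Logarithmic time and lifting} For $\tau\leq\tau_1$, define
\[
\overline a_i(\tau)=e^{-\tau}a_i(z(e^\tau)),\qquad\overline\Lambda_i(\tau)=T_i'(e^\tau),\qquad w_i(\tau)=e^{-\tau}T_i(e^\tau).
\]
By~(b), $z_i(t)\leq(\lambda_i+2)t$ for $t\geq\delta$. So Proposition~\ref{prop:bound} provides an $M>\|a^\ast\|$, independent of $\delta$, such that $\overline a_i\leq M$ on $[\log\delta,\tau_1]$. Put $b_i=(\overline a_i\vee\varepsilon)\wedge M$ up to time $\tau_1$, and $b_i=M$ afterwards. Let $\widehat S_i$, $y_i$, $\widehat\Lambda_i$ be given by~\eqref{eq:aux}, and $L_i$, $\omega_i$ by Lemma~\ref{lem:route}. Put also
\[
\widehat w_i(\tau)=\lambda_i\int_{-\infty}^\tau e^{\sigma-\tau}\,\E\bigl(B_i\wedge\widehat S_i(\sigma,\tau)\bigr)d\sigma.
\]
Then a.e. we have the balance equations
\begin{equation}\label{eq:balance}
w_i'=\overline\Lambda_i-w_i,\qquad\widehat w_i'=\widehat\Lambda_i-\widehat w_i.
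\end{equation}

For $0<s\leq t\leq2$, we have $\widehat S_i(\log s,\log t)\leq\varepsilon^{-1}\log(2/s)$. If moreover $s\geq\delta$ and $\delta$ is small, then $\widehat S_i(\log s,\log t)\leq S_i(s,t)\wedge\delta^{-1}$. Splitting the integrals in~(c) and~(d) at $\delta$, we obtain, for $t\geq\delta$,
\begin{align*}
z_i(t)&\leq t\,y_i(\log t)+(\lambda_i+1)\delta,\\
T_i(t)&\geq t\,\widehat w_i(\log t)-\delta-\frac{\lambda_i}{\varepsilon}\int_0^\delta\log(2/s)\,ds.
\end{align*}
Hence, for small $\delta$ and $\tau\in[\tau_0,\tau_1]$,
\begin{equation}\label{eq:compare}
e^{-\tau}z_i(e^\tau)\leq y_i(\tau)+\delta^{1/3},\qquad d_i(\tau):=w_i(\tau)-\widehat w_i(\tau)+\delta^{1/3}\geq0.
\end{equation}

If $\overline a_i\geq\varepsilon$, then $b_i=\overline a_i$, and~(a) and~\eqref{eq:compare} give $\overline\Lambda_i\leq\widehat\Lambda_i+\delta^{1/3}/\varepsilon$. If $\overline a_i<\varepsilon$, then $b_i=\varepsilon$, while $\overline\Lambda_i$ is bounded and $\widehat\Lambda_i\geq0$. In both cases
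\begin{equation}\label{eq:lift}
\overline a_i^{\,\alpha}\bigl(\overline\Lambda_i-\Lambda_i^\ast\bigr)\leq b_i^\alpha\bigl(\widehat\Lambda_i-\Lambda_i^\ast\bigr)+o(1)\quad\text{a.e.}
\end{equation}

\paragraph{Lyapunov function} Put
\[
V=\sum_{i=1}^K\kappa_i\bigl(L_i+(a_i^\ast)^\alpha d_i\bigr).
\]
On $[\tau_0,\tau_1]$, this function is non-negative. It is bounded uniformly in $\delta$, because $w(\tau)\in\cC$ and $\widehat w_i\geq0$. By~\eqref{eq:dissipation} and~\eqref{eq:balance},
\begin{align*}
V'\leq&-\sum_i\kappa_i\Bigl(\omega_i\bigl(L_i+|b_i-a_i^\ast|\bigr)+(a_i^\ast)^\alpha d_i\Bigr)\\
&-\sum_i\kappa_ib_i^\alpha\bigl(\widehat\Lambda_i-\Lambda_i^\ast\bigr)+\sum_i\kappa_i(a_i^\ast)^\alpha\bigl(\overline\Lambda_i-\Lambda_i^\ast\bigr)+o(1).
\end{align*}
The second sum is at least $-o(1)$, by~\eqref{eq:lift} and by~\eqref{eq:opt} with $x=\Lambda^\ast$. The third sum is non-positive, by~\eqref{eq:optstar} with $x=\overline\Lambda$. So there is a gauge $\omega$, independent of $\delta$, such that
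\begin{equation}\label{eq:lyap}
V'\leq-\omega\bigl(V+\|b-a^\ast\|\bigr)+o(1)\quad\text{a.e. on }[\tau_0,\tau_1].
\end{equation}

Fix $\eta>0$. For small $\delta$, we have $V'\leq-\omega(\eta)/2$ wherever $V\geq\eta$. Thus $V$ enters $[0,\eta]$ within a bounded time after $\tau_0$ and stays there. Since $\tau_0\to-\infty$, we conclude that $V(\tau)\to0$ for each fixed $\tau\leq\tau_1$. Integration of~\eqref{eq:lyap} now gives $\int_\tau^{\tau_1}\omega(\|b-a^\ast\|)\to0$. As $|b_i-\overline a_i|\leq\varepsilon$ on $[\tau_0,\tau_1]$,
\begin{equation}\label{eq:inmeasure}
a_i(z(t))\to a_i^\ast t\quad\text{boundedly and in measure on compact subsets of }(0,2].
\end{equation}

\paragraph{Identification of the limit} By~\eqref{eq:inmeasure} and Fatou's lemma, we have $\liminf S_i(u,t)\geq\log(t/u)/a_i^\ast$ for $0<u<t$. Then~(c), (d) and Fatou's lemma yield
\begin{align*}
\limsup z_i(t)&\leq\lambda_i\int_0^t\Prob\bigl\{B_i\geq\log(t/u)/a_i^\ast\bigr\}du=tz_i^\ast,\\
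\liminf T_i(t)&\geq\lambda_i\int_0^t\E\bigl(B_i\wedge(\log(t/u)/a_i^\ast)\bigr)du=t\Lambda_i^\ast.
\end{align*}
This completes the proof for the routes with $a_i^\ast=0$.

Since $T(t)/t\in\cC$, the lower bounds on $T$ and~\eqref{eq:optstar} force $T_i(t)\to t\Lambda_i^\ast$ whenever $a_i^\ast>0$. For such $i$, the bounded functions $T_i'$ therefore converge weakly to $\Lambda_i^\ast$. We have $z_i=a_i(z)T_i'$ a.e., so~\eqref{eq:inmeasure} gives, for $0<h\leq1$,
\[
\int_1^{1+h}z_i(t)\,dt\to\int_1^{1+h}tz_i^\ast\,dt\geq hz_i^\ast.
\]
By~(b), the left-hand side is at most $h(z_i(1)+\lambda_ih+\delta)$. Hence $\liminf z_i(1)\geq z_i^\ast-\lambda_ih$, and it remains to let $h\downarrow0$. \qed

\subsection{Proof of Lemma~\ref{lem:route}}\label{ssec:route}

Denote the left-hand side of~\eqref{eq:dissipation} by $X$. It suffices to construct a uniformly bounded $L$ with two properties: $X\leq0$; and, for each $\eta>0$, on the set $\{L+|b-a^\ast|\geq\eta\}$ the function $X$ is below a negative constant that does not depend on $b$. All relations involving derivatives hold a.e.

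\paragraph{The case $a^\ast>0$} We measure time by the service per flow, $r=\int_0^\tau du/b(u)$, and write $\beta(r)=b(\tau)$. This change of variable is bi-Lipschitz, $d\tau=\beta(r)\,dr$, and
\begin{equation}\label{eq:yvirtual}
y=\lambda\,\E\Bigl(1-\exp\Bigl(-\int_0^B\beta(r-u)\,du\Bigr)\Bigr).
\end{equation}
In particular, $y$ is a monotone functional of $\beta$. Choose $u_0$ with $\Prob\{B\leq u_0\}>0$ and put
\[
k(u,v)=\lambda\,\E\bigl(e^{-B(v\wedge a^\ast)};\,u<B\leq u_0\bigr)+\lambda e^{-a^\ast u}\,\Fb(u\vee u_0),\qquad h(u,x)=\int_0^xk(u,v)\,dv.
\]
With $\beta_-=\beta\wedge a^\ast$ and $\beta_+=\beta\vee a^\ast$, we claim that
\begin{equation}\label{eq:sandwich}
\int_0^\infty h\bigl(u,\beta_-(r-u)\bigr)du\leq y\leq\int_0^\infty h\bigl(u,\beta_+(r-u)\bigr)du.
\end{equation}

To prove this, replace $\beta$ in~\eqref{eq:yvirtual} by $\beta_-$ or $\beta_+$, and condition on $B$. Suppose first that $B\leq u_0$. The function $\psi_B(x)=\int_0^xBe^{-B(v\wedge a^\ast)}dv$ equals the concave function $1-e^{-Bx}$ for $x\leq a^\ast$, and its tangent at $a^\ast$ for $x\geq a^\ast$. Jensen's inequality and the tangent bound place the r.v. in~\eqref{eq:yvirtual} between the two integrals $B^{-1}\int_0^B\psi_B(\beta_\mp(r-u))\,du$. For $B>u_0$, we use the identity
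\[
1-\exp\Bigl(-\int_0^B\beta_\pm(r-u)\,du\Bigr)=\int_0^B\beta_\pm(r-u)\exp\Bigl(-\int_0^u\beta_\pm(r-v)\,dv\Bigr)du,
\]
which places that r.v. between the two integrals $\int_0^B\beta_\mp(r-u)e^{-a^\ast u}du$. Taking expectations gives~\eqref{eq:sandwich}.

Put $\widetilde\ell(x)=x^{-1}\int_0^\infty h(u,x)\,du$ for $x>0$. Up to an additive constant, this is $\lambda\E(\psi_B(x)/x;\,B\leq u_0)$, so it is strictly decreasing. Taking $\beta\equiv a^\ast$ in~\eqref{eq:sandwich} shows that $\widetilde\ell(a^\ast)=\Lambda^\ast$.

Let $g(x)=x^\alpha-(a^\ast)^\alpha$ and
\[
P(u,x)=\int_{a^\ast}^xg(v)k(u,v)\,dv,\qquad L=\int_0^\infty\!\!\int_{r-u}^rP\bigl(u,\beta(v)\bigr)\,dv\,du.
\]
For $x\in[0,M]$, we have $0\leq P(u,x)\leq ce^{-a^\ast u}|x-a^\ast|$. So $L$ is bounded uniformly in $b$, and
\begin{equation}\label{eq:dL}
\frac{dL}{dr}=\int_0^\infty P\bigl(u,\beta(r)\bigr)du-\Pi,\qquad\Pi:=\int_0^\infty P\bigl(u,\beta(r-u)\bigr)du.
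\end{equation}
Since $g$ increases and $k\geq0$,
\[
g(x)\bigl(h(u,x')-h(u,x)\bigr)\leq P(u,x')-P(u,x)\quad\text{for all }x,x'.
\]
Take $x=\beta(r)$. Take $x'=\beta_+(r-u)$ if $g(x)\geq0$, and $x'=\beta_-(r-u)$ otherwise. In either case $P(u,x')\leq P(u,\beta(r-u))$. Integrating in $u$ and using~\eqref{eq:sandwich} and~\eqref{eq:dL}, we find that $g(b)(y-b\,\widetilde\ell(b))\leq-dL/dr$. Division by $b$ gives
\begin{equation}\label{eq:first}
X\leq g(b)\bigl(\widetilde\ell(b)-\widetilde\ell(a^\ast)\bigr)\leq0.
\end{equation}
The middle expression is bounded away from zero when $b$ is outside any given neighbourhood of $a^\ast$.

We need a second estimate for $b$ near $a^\ast$. With $c_2=u_0\vee(1/a^\ast)$, the definition of $k$ gives $\int_u^\infty k(u',v)\,du'\leq c_2k(u,v)$. Hence
\[
L=\int_0^\infty\!\!\int_u^\infty P\bigl(u',\beta(r-u)\bigr)\,du'\,du\leq c_2\Pi.
\]
Since $y\leq\lambda$, equation~\eqref{eq:dL} now implies that
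\begin{equation}\label{eq:second}
X\leq c\,|b-a^\ast|-\frac{L}{c_2M}\quad\text{if }b\geq a^\ast/2.
\end{equation}

Suppose that $L+|b-a^\ast|\geq\eta$. Choose $\eta'\in(0,(\eta\wedge a^\ast)/2]$ with $c\eta'\leq\eta/(4c_2M)$. If $|b-a^\ast|\geq\eta'$, we use~\eqref{eq:first}. Otherwise $L\geq\eta/2$, and~\eqref{eq:second} gives $X\leq-\eta/(4c_2M)$.

\paragraph{The case $a^\ast=0$} Here $\Lambda^\ast=\rho$, so $\rho$ is finite. Put $W(u)=\lambda\int_u^\infty\Fb(x)\,dx$ and
\[
L(\tau)=\frac1{1+\alpha}\int_{-\infty}^\tau e^{\sigma-\tau}\,b(\sigma)^\alpha\,W\bigl(\widehat S(\sigma,\tau)\bigr)d\sigma\leq\rho M^\alpha.
\]
Then $L'=-L+\rho b^\alpha/(1+\alpha)-Y$, where
\[
Y(\tau)=\frac{\lambda}{(1+\alpha)b(\tau)}\int_{-\infty}^\tau e^{\sigma-\tau}\,b(\sigma)^\alpha\,\Fb\bigl(\widehat S(\sigma,\tau)\bigr)d\sigma\geq0.
\]
With $\rho'=\alpha\rho/(1+\alpha)$, this gives
\begin{equation}\label{eq:Xzero}
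X=b^\alpha(y/b-\rho')-Y-L.
\end{equation}
Young's inequality and a change of variable give, respectively,
\[
b(\tau)^\alpha\leq\frac{\alpha}{1+\alpha}\,\frac{b(\tau)^{1+\alpha}}{b(\sigma)}+\frac{b(\sigma)^\alpha}{1+\alpha},\qquad
\lambda\int_{-\infty}^\tau\Fb\bigl(\widehat S(\sigma,\tau)\bigr)\frac{d\sigma}{b(\sigma)}=\rho.
\]
Multiply the inequality by $\lambda e^{\sigma-\tau}\Fb(\widehat S(\sigma,\tau))/b(\tau)$ and integrate in $\sigma$. We obtain $b^{\alpha-1}y\leq\rho'b^\alpha+Y$, so $X\leq-L$.

Next we show that $y$ is small when $L$ is. For $\theta>0$, split the integral defining $y$ into the part where $b(\sigma)\leq\theta$, the part where $W(\widehat S(\sigma,\tau))\leq\theta$, and the rest. The same change of variable bounds the first two parts, and we get
\[
y\leq\rho\theta+M\theta+\lambda(1+\alpha)\theta^{-1-\alpha}L.
\]
So, given $\eta>0$, there is an $\eta'\in(0,\eta/2]$ such that $L<\eta'$ implies $y\leq\rho'\eta/4$.

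Suppose that $L+b\geq\eta$. If $L\geq\eta'$, then $X\leq-\eta'$. Otherwise $b\geq\eta/2$, and~\eqref{eq:Xzero} gives $X\leq-(\eta/2)^\alpha\rho'/2$. \qed

\section{Proof of Theorem~\ref{th:nonunique}}\label{sec:proof_nonunique}

We prescribe the first solution and read off the initial state that produces it. The second solution is obtained by requiring all links to be full, and then checking that the resulting allocation is $\alpha$-fair.

\subsection{The network}

All weights equal $1$, and all sizes are exponential with mean $1$. There are six \textit{core links} of capacity $3$ and six \textit{core routes} with arrival rate $1$, both numbered $1,\ldots,6$. For $\{i,j,k\}=\{1,2,3\}$, route $k$ uses links $i$, $j$ and $k+3$, and route $k+3$ uses link $k+3$ only.

To each core link $j$ we attach a new link of capacity $2$ and two \textit{control routes} $j'$ and $j''$ with arrival rate $\nu>0$. Both use the new link, and $j'$ also uses link $j$. The link loads are $2+\nu$ and $2\nu$, so the three regimes of the theorem correspond to $\nu<1$, $\nu=1$ and $\nu>1$.

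We use the Karush--Kuhn--Tucker criterion. If $z>0$, a positive $x\in\cC$ equals $\Lambda(z)$ provided that there are non-negative link prices, equal to zero on links that are not full, whose sum along each route $i$ is $(z_i/x_i)^\alpha$.

Let $H$ be the incidence matrix of the core links and core routes. For $a\in\mathbb{R}_+^6$, the system $H^{\mathsf T}p=(a_1^\alpha,\ldots,a_6^\alpha)$ has the unique solution
\[
p_k(a)=\tfrac12(q_i+q_j-q_k),\qquad p_{k+3}(a)=a_{k+3}^\alpha,\qquad\text{where }q_k=a_k^\alpha-a_{k+3}^\alpha
\]
and $\{i,j,k\}=\{1,2,3\}$. In particular, $H$ is invertible. Put $v=(1,1,1,-1,-1,-1)$, so that $Hv=(2,2,2,0,0,0)$. The condition $\alpha\neq1$ is needed for the following lemma.

\begin{lemma}\label{lem:loop}
There are a smooth $1$-periodic curve $\gamma\colon\mathbb{R}\to(0,\infty)^6$, non-empty open intervals $I_1,I_2,I_3\subset(0,1)$ and numbers $0<r<\mu$ such that
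\begin{itemize}
\item[\textup{(i)}] $p(\gamma(\theta))\geq0$ for all $\theta$, and $p_k(\gamma(\theta))=0$ for $\theta\in I_k$;
\item[\textup{(ii)}] if $\|a-(\gamma(\theta)-\mu v)\|\leq r$ for some $\theta$, then $a>0$ and $p(a)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ and $Q>0$, define the point $a^{(k)}$ by
\[
a_i^\alpha=a_j^\alpha=2,\qquad a_{i+3}^\alpha=a_{j+3}^\alpha=1,\qquad a_k^\alpha=Q+2,\qquad a_{k+3}^\alpha=Q.
\]
At this point $p_k=0$, and the other five prices are positive. The derivative of $q_k$ in direction $v$ is $\alpha(a_k^{\alpha-1}+a_{k+3}^{\alpha-1})$. It tends to infinity as $Q\to\infty$ if $\alpha>1$, and as $Q\to0$ if $\alpha<1$. The derivatives of $q_i$ and $q_j$ do not depend on $Q$. So we can fix $Q$ such that $\partial_vp_k<0$ near $a^{(k)}$.

Let the price vector run smoothly around the triangle with vertices $p(a^{(k)})$, resting at the $k$-th vertex during $I_k$. Let $\gamma$ be the corresponding curve of points $a$. Then~(i) holds, and $p_k(\gamma(\theta))$ vanishes only where $\gamma(\theta)=a^{(k)}$.

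If $\gamma(\theta)$ is in a small neighbourhood of $a^{(k)}$, then $p_k(\gamma(\theta)-\mu v)>p_k(\gamma(\theta))\geq0$ for all small $\mu$. For the other $\theta$, the price $p_k(\gamma(\theta))$ is bounded away from zero, and so are $p_4,p_5,p_6$ along the whole curve. Hence, for small $\mu$, the compact curve $\gamma-\mu v$ lies in the open set $\{a>0\colon p(a)>0\}$. This gives~(ii). \qed
\end{proof}

\paragraph{Reduced equations} The core routes start empty. A control route $i$ starts with $\zeta_i(0)(u,\infty)=G_i(u)$, where $G_i$ is continuous and non-increasing, has compact support, and $G_i(0)=1$. Given continuous rates $x(t)$, consider the equations
\begin{equation}\label{eq:reduced}
\begin{aligned}
&z_i'=1-x_i&&\text{(core routes)},\\
&S_i'=x_i/z_i,\quad y_i'=\nu-y_ix_i/z_i,\quad z_i=G_i(S_i)+y_i&&\text{(control routes)},
\end{aligned}
\end{equation}
where the core populations and all $S_i$, $y_i$ vanish at $t=0$.

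Suppose that $z(t)>0$ and $x(t)=\Lambda(z(t))$ for $0<t\leq t_0$. Then the measures with tails $z_i(t)e^{-u}$ on the core routes and $G_i(u+S_i(t))+y_i(t)e^{-u}$ on the control routes satisfy Definition~\ref{def:fms} on $[0,t_0]$. Indeed, \eqref{eq:weak} follows by differentiation, because $\E f'(B_i)=\E f(B_i)$.

At time $t_0$ these measures have no atoms and have finite first moments. By the fluid limit theorem of~\cite[Section~4]{GW}, an FMS exists from every such state, so the path extends to an FMS on $[0,\infty)$. It therefore suffices to construct two solutions of this form for small $t$.

\subsection{A solution with unused capacity}

Put $\eta=1$ if $\alpha>1$ and $\eta=\alpha/2$ if $\alpha<1$, and fix $\varepsilon\in(\eta,\alpha)$. For $k=1,2,3$, let $\chi_k\geq0$ be smooth and $1$-periodic, with mean $1$ and support in $I_k+\mathbb{Z}$. The unused capacities of the core links will be
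\[
\xi_k(t)=2\mu(1+\varepsilon)\,t^\varepsilon\chi_k(n\log t),\qquad\xi_{k+3}(t)=0,\qquad k=1,2,3.
\]
Put $\Xi(t)=\int_0^t\xi(s)\,ds$. Since $\chi_k-1$ has a bounded primitive, integration by parts gives
\[
\frac{\Xi_k(t)}{t^{1+\varepsilon}}=2\mu(1+\varepsilon)\int_{-\infty}^0e^{(1+\varepsilon)\sigma}\chi_k(n\log t+n\sigma)\,d\sigma=2\mu+O(1/n)
\]
uniformly in $t$. Fix $n$ so large that
\begin{equation}\label{eq:average}
\bigl\|t^{-1-\varepsilon}H^{-1}\Xi(t)-\mu v\bigr\|\leq r/2,\qquad t>0.
\end{equation}
From now on, asymptotic notation refers to $t\downarrow0$.

\paragraph{Core routes} Prescribe the slowdowns $a(t)=t^{1+\varepsilon}\gamma(n\log t)$, and put
\[
E_i(s,t)=\exp\Bigl(-\int_s^t\frac{du}{a_i(u)}\Bigr),\qquad z_i(t)=\int_0^tE_i(s,t)\,ds,\qquad x_i=z_i/a_i.
\]
Then $z_i'=1-x_i$. We have $a_i'=O(t^\varepsilon)$ and $(a_ia_i')'=O(t^{2\varepsilon})$. Two integrations by parts give
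\[
z_i=a_i-a_ia_i'+\int_0^t(a_ia_i')'(s)E_i(s,t)\,ds=a_i-a_ia_i'+O(t^{2\varepsilon})z_i.
\]
Hence $x_i=1-a_i'+O(t^{2\varepsilon})$, and $a_ix_i'=1-x_i-a_i'x_i=O(t^{2\varepsilon})$. Therefore
\begin{equation}\label{eq:rates}
x_i=1+O(t^\varepsilon),\qquad x_i'=O(t^{\varepsilon-1}).
\end{equation}
The core links get the prices $p(t)=p(a(t))=t^{\alpha(1+\varepsilon)}p(\gamma(n\log t))$. By Lemma~\ref{lem:loop}(i), they are non-negative and $p_j\xi_j=0$. Since $\alpha>\varepsilon$, we have $p(t)=O(t^\alpha)$ and $p'(t)=O(t^{\varepsilon-1})$.

\paragraph{Control routes} Write $x^\circ$ and $z^\circ$ for the vectors of core rates and core populations. Give each new link the price $\pi(t)=1-t^\eta$, and put
\[
x_{j'}=3-(Hx^\circ)_j-\xi_j,\qquad x_{j''}=2-x_{j'},\qquad z_{j'}=x_{j'}(\pi+p_j)^{1/\alpha},\qquad z_{j''}=x_{j''}\pi^{1/\alpha}.
\]
Each row of $H$ sums to $2$, so these rates also satisfy~\eqref{eq:rates}. By the Karush--Kuhn--Tucker criterion, $x(t)=\Lambda(z(t))$ for small $t>0$.

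For a control route $i$, we have $z_i(0)=1$ and $z_i'\sim-(\eta/\alpha)t^{\eta-1}$, because $\eta<\varepsilon$. Define $S_i$ and $y_i$ by the differential equations in~\eqref{eq:reduced}. Then $S_i'\to1$ and $y_i'\to\nu$. So the relation
\[
G_i(S_i(t))=z_i(t)-y_i(t)
\]
defines, on some interval $[0,u_1]$, a positive continuous decreasing function with $G_i(0)=1$ and
\begin{equation}\label{eq:density}
|G_i'(u)|\leq cu^{\eta-1}.
\end{equation}
Continue $G_i$ linearly until it reaches zero. This specifies an initial state with the properties stated in the theorem, together with the first solution.

\subsection{A solution with all links full}

We mark the second solution by tildes. Given the populations, we look for rates such that, for $j=1,\ldots,6$,
\begin{gather}
(H\widetilde x^\circ)_j+\widetilde x_{j'}=3,\qquad\widetilde x_{j'}+\widetilde x_{j''}=2,\label{eq:full}\\
\Bigl(\frac{\widetilde z_{j'}}{\widetilde x_{j'}}\Bigr)^\alpha-\Bigl(\frac{\widetilde z_{j''}}{2-\widetilde x_{j'}}\Bigr)^\alpha=p_j(\widetilde a),\qquad\text{where }\widetilde a_i=\frac{|\widetilde z_i|}{\widetilde x_i}.\label{eq:price}
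\end{gather}
Equations~\eqref{eq:full} express all rates through the six unknowns $\widetilde x_{j'}$. System~\eqref{eq:price} is smooth in these unknowns, in the control populations and in the parameters $|\widetilde z_i|^\alpha$, $i\leq6$. At the initial populations it is solved by $\widetilde x_{j'}=1$, and its Jacobian in the unknowns is $-2\alpha$ times the identity. By the implicit function theorem, the rates are continuous functions of the populations near the initial point.

Insert these rates into~\eqref{eq:reduced}, with $G_i=1$ on the negative half-line. Peano's theorem gives a local solution. All its rates tend to $1$ as $t\downarrow0$. Hence $\widetilde S_i\sim t$, $\widetilde z^\circ=O(t)$ and $p(\widetilde a)=O(t^\alpha)$. It remains to check that the core populations and prices are positive.

Let $\Delta(t)$ be the maximum of $|S_i-\widetilde S_i|+|y_i-\widetilde y_i|$ over the control routes. By~\eqref{eq:density}, $|z_i-\widetilde z_i|\leq ct^{\eta-1}\Delta$ on these routes. The first solution also satisfies~\eqref{eq:price}, with right-hand side $p_j(t)=O(t^\alpha)$. The left-hand side of~\eqref{eq:price} is Lipschitz in the populations, and its derivative in $\widetilde x_{j'}$ is close to $-2\alpha$. So, on the control routes,
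\[
|x_i-\widetilde x_i|\leq c\bigl(t^{\eta-1}\Delta+t^\alpha\bigr).
\]
Then~\eqref{eq:reduced} gives $\Delta(t)\leq c\int_0^t(s^{\eta-1}\Delta(s)+s^\alpha)\,ds$. Since $s^{\eta-1}$ is integrable, Gronwall's inequality yields $\Delta=O(t^{1+\alpha})$. Thus $x_{j'}-\widetilde x_{j'}=O(t^\alpha)$.

It follows that $H(\widetilde x^\circ-x^\circ)=\xi+O(t^\alpha)$, and hence
\begin{equation}\label{eq:difference}
z^\circ(t)-\widetilde z^\circ(t)=H^{-1}\Xi(t)+O(t^{1+\alpha}).
\end{equation}
Because $\varepsilon<\alpha$ and all rates tend to $1$,
\[
t^{-1-\varepsilon}\bigl(\widetilde z_i/\widetilde x_i\bigr)_{i\leq6}=\gamma(n\log t)-t^{-1-\varepsilon}H^{-1}\Xi(t)+o(1).
\]
By~\eqref{eq:average} and Lemma~\ref{lem:loop}(ii), $\widetilde z^\circ(t)>0$ and $p(\widetilde a(t))>0$ for small $t>0$. Give the new links the prices $(\widetilde z_{j''}/\widetilde x_{j''})^\alpha$. The Karush--Kuhn--Tucker criterion then shows that $\widetilde x(t)=\Lambda(\widetilde z(t))$.

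We have obtained a second FMS with the same initial state. By~\eqref{eq:average}, \eqref{eq:difference} and $r<\mu$, its populations differ from those of the first for all small $t>0$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof_main}

Fix a sample path on which Assumption~\ref{ass:input} holds. For $R>0$ and $t\in[0,2]$, put $z(t)=Z(Rt)/R$ and $T(t)=D(Rt)/R$. By Lemma~\ref{lem:key}, it is enough to show that, for each $\delta>0$, this pair is a $\delta$-solution for all large $R$.

Assumption~\ref{ass:input} implies that, as $R\to\infty$,
\[
\eta_R:=\frac{\|Z(0)\|}{R}+\max_i\sup_{t\leq2,\,x\geq0}\Bigl|\frac{N_i(Rt,x)}{R}-\lambda_it\,\Fb_i(x)\Bigr|\to0.
\]
Property~(a) holds by the definition of the model, and~(b) holds once $2\eta_R\leq\delta$.

Let $S_i$ be given by~\eqref{eq:S}. Consider a flow of size $B$ that arrives on route $i$ at time $Rs$. By time $Rt$ it has received service $B\wedge S_i(s,t)$, and it is still present only if $B>S_i(s,t)$. This remains true if the route empties in between, because the flow has left by then.

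To check~(c), put $t_k=kt/m$ for $k=0,\ldots,m$. A flow that arrives in $(Rt_{k-1},Rt_k]$ and is present at time $Rt$ has size greater than $S_i(t_k,t)$. The function $u\mapsto\Fb_i(S_i(u,t))$ is non-decreasing with values in $[0,1]$. Hence
\begin{align*}
z_i(t)&\leq\frac{\lambda_it}{m}\sum_{k=1}^m\Fb_i\bigl(S_i(t_k,t)\bigr)+(2m+1)\eta_R\\
&\leq\lambda_i\int_0^t\Fb_i\bigl(S_i(u,t)\bigr)du+\frac{2\lambda_i}{m}+(2m+1)\eta_R.
\end{align*}
Choosing first $m$ and then $R$ large gives~(c).

To check~(d), note that $\{u\in[0,t]\colon S_i(u,t)>x\}$ is an initial segment of $[0,t]$. Denote its length by $t(x)$. At least $R(\lambda_it(x)\Fb_i(x)-\eta_R)$ flows have received more than $x$ units of service by time $Rt$. Integration over $x\in[0,1/\delta]$ gives
\[
T_i(t)\geq\lambda_i\int_0^{1/\delta}t(x)\Fb_i(x)\,dx-\frac{\eta_R}{\delta}
=\lambda_i\int_0^t\E\bigl(B_i\wedge S_i(u,t)\wedge\delta^{-1}\bigr)du-\frac{\eta_R}{\delta}.
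\]
So~(d) holds once $\eta_R\leq\delta^2$. \qed

\section*{Appendix}

\textit{Proof of Proposition~\ref{prop:bound}.} Let $z\neq0$ and $q_i=\kappa_ia_i(z)^\alpha$. Put $C_-=\min_jC_j$ and $C_+=\max_jC_j$. Each coordinate vector of length $C_-$ lies in $\cC$, so~\eqref{eq:opt} gives $\sum_iq_i\Lambda_i(z)\geq C_-\|q\|$. Choose $i$ with $q_i\Lambda_i(z)\geq C_-\|q\|/K$. Then $\Lambda_i(z)\geq C_-/K$ and $q_i\geq C_-\|q\|/(KC_+)$. Therefore
\[
\|q\|\leq\frac{KC_+}{C_-}\,\kappa_i\Bigl(\frac{Kz_i}{C_-}\Bigr)^\alpha,
\]
and the bound follows. \qed

\medskip
\noindent\textit{Proof of Proposition~\ref{prop:repr}.} Let $f\in C^2(\mathbb{R})$ vanish on $(-\infty,0]$, with $f$, $f'$ and $f''$ bounded. For $u,v\in[s,t]$, put $f_v=f(\cdot-S_i(v,t))$ and $\varphi(u,v)=\langle f_v,\zeta_i(u)\rangle$. Each $f_v$ is admissible in~\eqref{eq:weak}, so
\[
\partial_u\varphi=\lambda_i\E f_v(B_i)-\frac{\langle f_v',\zeta_i(u)\rangle}{a_i(z(u))},\qquad
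\partial_v\varphi=\frac{\langle f_v',\zeta_i(u)\rangle}{a_i(z(v))}.
\]
Both derivatives are jointly continuous. Hence the derivative of $\varphi(u,u)$ equals $\lambda_i\E f_u(B_i)$. Integrate over $[s,t]$ and let $f$ increase to the indicator of $(x,\infty)$. \qed

\medskip
\noindent\textit{Proof of Proposition~\ref{prop:growth}.} For $q\in\mathbb{R}_+^K$, put $\sigma(q)=\max_{x\in\cC}q\cdot x$ and
\[
\Phi(q)=\sigma(q)-\sum_{i=1}^K\int_1^{q_i}\ell_i\bigl((u/\kappa_i)^{1/\alpha}\bigr)du\in(-\infty,\infty].
\]
This function is lower semicontinuous. It tends to infinity with $\|q\|$, because $\sigma(q)\geq C_-\|q\|$ and $\ell_i(a)\leq\lambda_i/a$. Let $q^\ast$ be a minimiser, and put $a_i^\ast=(q_i^\ast/\kappa_i)^{1/\alpha}$. If $\rho_i=\infty$, then $q_i^\ast>0$, since otherwise a small increase of this coordinate would lower $\Phi$. So $\Lambda^\ast$ is finite.

Minimality along the segment from $q^\ast$ to $q$, together with the convexity of $\sigma$, gives
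\[
\sigma(q)-\sigma(q^\ast)\geq\Lambda^\ast\cdot(q-q^\ast),\qquad q\in\mathbb{R}_+^K.
\]
Taking $q=0$ and $q=2q^\ast$, we get $\sigma(q^\ast)=\Lambda^\ast\cdot q^\ast$, which implies~\eqref{eq:optstar}. Then $\Lambda^\ast\cdot q\leq\sigma(q)$ for all $q$. Taking for $q$ the rows of $A$, we get $\Lambda^\ast\in\cC$.

If $a^\ast$ and $\widetilde a$ both have the stated properties, then adding their inequalities~\eqref{eq:optstar} gives
\[
\sum_{i=1}^K\kappa_i\bigl((a_i^\ast)^\alpha-\widetilde a_i^{\,\alpha}\bigr)\bigl(\ell_i(a_i^\ast)-\ell_i(\widetilde a_i)\bigr)\geq0.
\]
Each $\ell_i$ is strictly decreasing, so $a^\ast=\widetilde a$. \qed

\begin{thebibliography}{99}

\bibitem{AJK} Altman, E., Jim\'enez, T., Kofman, D.: DPS queues with stationary ergodic service times and the performance of TCP in overload. In: Proc. IEEE INFOCOM (2004)

\bibitem{BK} Bernard, A., El Kharroubi, A.: R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\mathbb{R}^n$. Stochastics Stochastics Rep. \textbf{34}, 149--167 (1991)

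\bibitem{BM} Bonald, T., Massouli\'e, L.: Impact of fairness on Internet performance. In: Proc. ACM SIGMETRICS, pp. 82--91 (2001)

\bibitem{BEZ} Borst, S., Egorova, R., Zwart, B.: Fluid limits for bandwidth-sharing networks in overload. Math. Oper. Res. \textbf{39}, 533--560 (2014)

\bibitem{EBZ} Egorova, R., Borst, S., Zwart, B.: Bandwidth-sharing networks in overload. Perform. Eval. \textbf{64}, 978--993 (2007)

\bibitem{FFZ} Frolkova, M., Foss, S., Zwart, B.: Fluid limits for an ALOHA-type model with impatient customers. Queueing Syst. \textbf{72}, 69--101 (2012)

\bibitem{FW} Fu, Y., Williams, R.J.: Stability of a subcritical fluid model for fair bandwidth sharing with general file size distributions. Stoch. Syst. \textbf{10}, 251--273 (2020)

\bibitem{GPW} Gromoll, H.C., Puha, A.L., Williams, R.J.: The fluid limit of a heavily loaded processor sharing queue. Ann. Appl. Probab. \textbf{12}, 797--859 (2002)

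\bibitem{GW} Gromoll, H.C., Williams, R.J.: Fluid limits for networks with bandwidth sharing and general document size distributions. Ann. Appl. Probab. \textbf{19}, 243--280 (2009)

\bibitem{JR} Jean-Marie, A., Robert, P.: On the transient behavior of the processor sharing queue. Queueing Syst. \textbf{17}, 129--136 (1994)

\bibitem{KW} Kelly, F.P., Williams, R.J.: Fluid model for a network operating under a fair bandwidth-sharing policy. Ann. Appl. Probab. \textbf{14}, 1055--1083 (2004)

\bibitem{Man} Mandelbaum, A.: The dynamic complementarity problem. Manuscript (1989)

\bibitem{MR} Massouli\'e, L., Roberts, J.W.: Bandwidth sharing and admission control for elastic traffic. Telecommun. Syst. \textbf{15}, 185--201 (2000)

\bibitem{MW} Mo, J., Walrand, J.: Fair end-to-end window-based congestion control. IEEE/ACM Trans. Netw. \textbf{8}, 556--567 (2000)

\bibitem{PTFA} Paganini, F., Tang, A., Ferragut, A., Andrew, L.L.H.: Network stability under alpha fair bandwidth allocation with general file size distribution. IEEE Trans. Autom. Control \textbf{57}, 579--591 (2012)

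\bibitem{PSW} Puha, A.L., Stolyar, A.L., Williams, R.J.: The fluid limit of an overloaded processor sharing queue. Math. Oper. Res. \textbf{31}, 316--350 (2006)

\bibitem{SW} Shah, D., Wischik, D.: Fluid models of congestion collapse in overloaded switched networks. Queueing Syst. \textbf{69}, 121--143 (2011)

\bibitem{WA} Wen, J.T., Arcak, M.: A unifying passivity framework for network flow control. IEEE Trans. Autom. Control \textbf{49}, 162--174 (2004)

\bibitem{ZF} Zames, G., Falb, P.L.: Stability conditions for systems with monotone and slope-restricted nonlinearities. SIAM J. Control \textbf{6}, 89--108 (1968)

\end{thebibliography}

\end{document}
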